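\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\fa}{\mathfrak a}
\newcommand{\g}{\mathfrak g}
\newcommand{\F}{\mathcal F}
\newcommand{\Sy}{\mathcal S}
\newcommand{\cc}{\mathbf c}
\newcommand{\m}{\mathbf m}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Functions with a spectral gap]{Functions with a spectral gap on Riemannian symmetric spaces of noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How fast can a nonzero function on a Riemannian symmetric space of noncompact type decay if its Fourier transform vanishes on an open set? We answer this question of Bhowmik and Ray in every rank. For increasing $\psi$, the majorant $e^{-\psi(\mathsf d(o,x))}$ is possible if and only if $\int_1^\infty(\psi(r)-\|\rho\|r)_+\,r^{-2}dr<\infty$. No $K$-invariance is assumed, and the open set may be small in both the spectral and the boundary variable. We also prove a Beurling--Malliavin theorem, whose critical rate is smaller than $\|\rho\|$ in higher rank, and show that the gap criterion does not extend to sets of positive measure. The main tool transfers arbitrary Lipschitz majorants between the space and a maximal flat.
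\end{abstract}

\maketitle

\section{Introduction}

Exponential decay of a function $g$ on the line makes its Fourier transform
\[
\F g(s)=\int_\R g(t)e^{-its}\,dt
\]
holomorphic in a strip. So $\F g$ cannot vanish on an interval unless $g=0$. Much less decay is enough for this conclusion, and Levinson \cite{L} found the exact amount for monotone majorants: what matters is the divergence of a logarithmic integral. We shall use three later refinements of his result.

\begin{thm}\label{line}
Let $\theta:[0,\infty)\to[0,\infty)$ and $J=\int_1^\infty\theta(r)r^{-2}dr$. Let $\mu$ be a complex measure on $\R$ with $\int e^{\theta(|t|)}d|\mu|(t)<\infty$.
\begin{enumerate}
\item[(a)] {\rm(de Branges \cite[Theorem 63]{dB})} If $\theta$ is Lipschitz, $J=\infty$ and $\F\mu$ vanishes on an interval, then $\mu=0$.
\item[(b)] {\rm(Beurling and Malliavin \cite{BM})} If $\theta$ is Lipschitz and $J<\infty$, then there is a nonzero $b\in L^2(\R)$ with $|b(t)|\le e^{-\theta(|t|)}$ and with $\F b$ supported in any prescribed interval.
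\item[(c)] {\rm(Beurling, see \cite[Chapter VII]{Koo})} If $\theta$ is increasing, $J=\infty$ and $\F\mu$ vanishes on a set of positive measure, then $\mu=0$.
\end{enumerate}
\end{thm}

Let $X=G/K$ be a Riemannian symmetric space of noncompact type, and let $|x|$ be the distance from $x$ to the origin. Bhowmik and Ray \cite{BR} proved a version of Levinson's theorem in which the Fourier transform $\widetilde f$ decays and $f$ vanishes on an open subset of $X$. Related theorems of Levinson, Ingham and Chernoff type are in \cite{B,BP,BPR,GT}. In these results the growth conditions are on the spectral side, and the criteria are the Euclidean ones. In item (3) of their final remark, Bhowmik and Ray asked about the opposite situation, where the exponential volume growth of $X$ must enter. For which $\psi$ is there a nonzero $K$-biinvariant $f\in L^2(X)$ with
\begin{equation}\label{decay}
|f(x)|\le Ce^{-\psi(|x|)},\qquad x\in X,
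\end{equation}
whose spherical transform $\widehat f$ vanishes on a nonempty open set? As far as we know, the question has remained open even in rank one.

We call $\psi:[0,\infty)\to[0,\infty)$ \emph{regular} if $\psi(r)+ar$ is increasing for some $a\ge0$. This includes all increasing functions, which is the setting of \cite{BR}, and all Lipschitz functions. Our main result is the following.

\begin{thm}\label{gap}
Let $\psi$ be regular and let
\[
I=\int_1^\infty\frac{(\psi(r)-\|\rho\|r)_+}{r^2}\,dr .
\]
\begin{enumerate}
\item[(a)] Suppose that $I=\infty$ and that $f\in L^2(X)$ satisfies \eqref{decay}. If $\widetilde f$ vanishes almost everywhere on a nonempty open subset of $\fa^*\times K$, then $f=0$.
\item[(b)] If $I<\infty$, then for every $R>0$ there is a nonzero smooth $f\in L^2(K\backslash G/K)$ which satisfies \eqref{decay} and has $\widehat f(\la)=0$ for $\|\la\|<R$.
\end{enumerate}
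\end{thm}

On $\R^d$, an increasing $\psi$ which allows a spectral gap also allows a compact spectrum. This is false on $X$ in higher rank. Put
\[
\rho_0=\min\{\rho(Y): Y\in\overline{\fa_+},\ \|Y\|=1\}.
\]
Then $0<\rho_0\le\|\rho\|$, with equality only in rank one.

\begin{thm}\label{band}
Let $\psi$ be regular and let $I_0=\int_1^\infty(\psi(r)-\rho_0r)_+\,r^{-2}dr$.
\begin{enumerate}
\item[(a)] Suppose that $I_0=\infty$ and that $f\in L^2(X)$ satisfies \eqref{decay}. If $\widetilde f$ has compact support, then $f=0$.
\item[(b)] If $I_0<\infty$, then for every nonempty open $W$-invariant set $U\subseteq\fa^*$ there is a nonzero smooth $f\in L^2(K\backslash G/K)$ which satisfies \eqref{decay} and has $\widehat f$ compactly supported in $U$.
\end{enumerate}
\end{thm}

This is the Beurling--Malliavin theorem for $X$. For versions on $\R^d$ see \cite{Be,C,V,We}. The volume growth has a second effect: it separates the theorem of Levinson from that of Beurling.

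\begin{thm}\label{meas}
Let $I$ be as in Theorem \ref{gap} and put $\theta(r)=\psi(r)-\|\rho\|r$.
\begin{enumerate}
\item[(a)] Suppose that $\theta$ is nonnegative and increasing, $\theta(r)/\log r\to\infty$ and $I=\infty$. Let $f\in L^2(X)$ satisfy \eqref{decay}. If, for almost every $k$ in a nonempty open subset of $K$, the function $\widetilde f(\cdot,k)$ vanishes on a set of positive measure, then $f=0$.
\item[(b)] There are an increasing $\psi$ with $\theta(r)\ge r^{1/4}$ and $I=\infty$, and a nonzero $f\in L^2(K\backslash G/K)$ satisfying \eqref{decay}, such that $\widehat f$ vanishes on a set of positive measure.
\end{enumerate}
\end{thm}

The basic difficulty is that $\psi(r)-\|\rho\|r$ need not be monotone when $\psi$ is. Thus $f$ may be small only on a sequence of shells, and its integrals over horocycles do not inherit this smallness. We overcome this with Theorem \ref{transfer}. It says that, after multiplication by one explicit entire function, the spherical transform carries every $W$-invariant Lipschitz majorant from $X$ to $\fa$ and back, up to a polynomial factor. The closest earlier results are the Paley--Wiener theorem of Helgason and Gangolli \cite{Ga,H2} and the Schwartz space theorems of Trombi and Varadarajan \cite{TV} and Anker \cite{An}. These treat convex supports and majorants of the form $e^{-c\rho}$. Our proof starts from the same shift of contour in the Harish-Chandra series. Two more steps, Proposition \ref{local} and Lemma \ref{angle}, allow the gap to be small in the variable $k$.

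Section 2 contains the Euclidean lemmas, and Section 3 the facts about $X$ which we use. In Section 4 we prove the transference theorem and then the three theorems above.

\section{Some results on Euclidean spaces}

We first replace a regular function by a Lipschitz one.

\begin{lem}\label{lip}
Let $\theta$ be regular.
\begin{enumerate}
\item[(a)] If $\int_1^\infty\theta(r)r^{-2}dr=\infty$, then the same holds for some Lipschitz function $\theta_1$ with $0\le\theta_1\le\theta$.
\item[(b)] If $\int_1^\infty\theta(r)r^{-2}dr<\infty$, then the same holds for some Lipschitz function $\theta_2\ge\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $a>0$ such that
\begin{equation}\label{oneside}
\theta(t)\ge\theta(s)-a(t-s),\qquad t\ge s.
\end{equation}
If $\theta(s)\ge\eta s$ with $0<\eta\le1$, then $\theta\ge\eta s/2$ on $[s,s+\eta s/(2a)]$. This interval contributes at least $c(\eta,a)>0$ to $\int_1^\infty\min(\theta(r),r)r^{-2}dr$. So if the latter integral is finite, then $\theta(r)=o(r)$. In particular it is finite exactly when $\int_1^\infty\theta(r)r^{-2}dr$ is.

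(a) Put $\theta_1(r)=\inf_s(\theta(s)+2a|r-s|)$. If $0<h<\theta(r)$, then $\theta_1(r+h/(2a))\ge h/2$ by \eqref{oneside}. Hence $(r,h)\mapsto(r+h/(2a),h/2)$ maps the region under the graph of $\min(\theta(r),r)$ into the region under the graph of $\theta_1$. There it changes the measure $r^{-2}dr\,dh$ by a bounded factor. This proves (a).

(b) Put $\theta_2(r)=\sup_s(\theta(s)-2a|r-s|)$. By \eqref{oneside} only $s\ge r$ need be considered. If $0<h<\theta_2(r)$, choose $s\ge r$ with $\theta(s)>h+2a(s-r)$. Then $\theta(t)>a(t-r)$ for $s\le t\le s+h/(2a)$. Therefore
\[
\theta_2(r)\le2a\,\big|\{t\ge r:\theta(t)>a(t-r)\}\big|.
\]
Integrate against $r^{-2}dr$, and use Fubini's theorem and $\theta(t)=o(t)$.
\end{proof}

\begin{rem}\label{radial}
Let $b$ be an even entire function with $|b(\zeta)|\le Ce^{a|\Im\zeta|}$. Then $b(\sqrt{z\cdot z})$ is entire on $\C^d$, and $|\Im\sqrt{z\cdot z}|\le\|\Im z\|$. By the Paley--Wiener theorem, the Fourier transform of $x\mapsto b(\|x\|)$ is supported in the closed ball of radius $a$. This observation is also used in \cite{Be}.
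\end{rem}

\begin{lem}\label{eucl}
Let $\theta\ge0$ satisfy $\int_1^\infty\theta(r)r^{-2}dr=\infty$.
\begin{enumerate}
\item[(a)] Let $\theta$ be Lipschitz, and let $g\in L^2(\R^d)$ satisfy $|g(x)|\le C(1+\|x\|)^Ne^{-\theta(\|x\|)}$. If $\F g$ vanishes on a nonempty open set, then $g=0$.
\item[(b)] Let $\theta$ be increasing, and let $\mu$ be a complex measure on $\R^d$ with $\int e^{\theta(\|x\|)}d|\mu|<\infty$. If $\F\mu$ vanishes on a set of positive measure, then $\mu=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Multiply $g$ by a character and by a nonzero Schwartz function with small spectrum. The latter is nonzero almost everywhere. So we may assume that $\int|g|e^{\theta(\|x\|)}dx<\infty$ and that $\F g(y)=0$ for $\|y\|<2a$. For $\|y\|<a$ define a measure $\mu_y$ on $\R$ by
\[
\int b\,d\mu_y=\int_{\R^d}g(x)e^{-ix\cdot y}\big(b(\|x\|)+b(-\|x\|)\big)\,dx .
\]
By Remark \ref{radial} this is zero whenever $\F b\in C_c^\infty(-a,a)$. Thus $\F\mu_y=0$ on $(-a,a)$, and $\mu_y=0$ by Theorem \ref{line}(a). It follows that $\int_{\|x\|<R}g(x)e^{-ix\cdot y}dx=0$ for all $R$ and all $\|y\|<a$. This integral is entire in $y$, so $g=0$.

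(b) The restriction of $\F\mu$ to a line parallel to a coordinate axis is the Fourier transform of a measure as in Theorem \ref{line}(c). By Fubini's theorem the zero set of $\F\mu$ therefore contains $\R\times E$ for some $E\subseteq\R^{d-1}$ of positive measure. Repeat the argument in the other coordinates.
\end{proof}

The last lemma is a variant of an example of Kargaev (see \cite[Chapter VII]{Koo}).

\begin{lem}\label{karg}
For every $\eta>0$ there are numbers $l_j\to\infty$ and a function $b$ on $\R$ with the following properties.
\begin{enumerate}
\item[i)] $|b(t)|\le Ce^{-|t|^{1/3}}$, and $b(t)=0$ if $l_j\le|t|\le2l_j$ for some $j$.
\item[ii)] $\F b=0$ on $[-1,1]$ outside a set of measure less than $\eta$.
\item[iii)] $\|\F b-h\|_\infty<\eta$ for some $h\ge0$ with $\max h=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal G$ be the class of functions bounded by $Ce^{-c|t|^{3/4}}$ for some $C,c>0$. The Gevrey class of order $4/3$ contains nonnegative bump functions with arbitrarily small support. So there is $b_0\in\mathcal G$ such that $h=\F b_0$ is nonnegative, is supported in $(1,2)$ and has maximum $1$. For the same reason there are periodic functions $\chi_j(s)=\sum_ka_{jk}e^{-iks}$ with $a_{j0}=1$ and $|a_{jk}|\le C_je^{-c_j|k|^{3/4}}$, supported in a fraction $2^{-j-4}\eta$ of each period.

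Given $b_j\in\mathcal G$ and $l>2$, let $v$ be the restriction of $b_j$ to $l\le|t|\le2l$, and put
\[
b_{j+1}(t)=b_j(t)-\sum_{k\in\mathbb Z}a_{jk}\,v(t-5lk).
\]
Then $b_{j+1}\in\mathcal G$. It equals $b_j$ for $|t|<l$ and vanishes for $l\le|t|\le2l$. Moreover
\[
\F b_{j+1}(s)=\F b_j(s)-\chi_j(5ls)\F v(s).
\]
The $k$-th term of the sum is bounded by $Ce^{-c(l^{3/4}+|k|^{3/4})}$, with constants independent of $l$ and $k$. On its support $|t|^{1/3}\le C(l^{2/3}+|k|^{2/3})$. Hence $\sup_t|b_{j+1}-b_j|e^{|t|^{1/3}}\to0$ as $l\to\infty$. Choose $l=l_j>2l_{j-1}$ so large that these suprema have a sufficiently small sum. Then $b=\lim b_j$ satisfies i) and iii). It satisfies ii) because $\F b=h$ outside the supports of the functions $\chi_j(5l_js)$.
\end{proof}

\section{Riemannian symmetric spaces of noncompact type}

Everything in this section is standard; see \cite{GV,H1,H2}. Let $G$ be a connected noncompact semisimple Lie group with finite centre and Lie algebra $\g$. Let $G=KAN$ be an Iwasawa decomposition, and write $g\in\kappa(g)\exp(H(g))N$. The Lie algebra $\fa$ of $A$ has dimension $d$, the rank of $X$. The Killing form gives norms $\|\cdot\|$ on $\fa$ and $\fa^*$, and a bilinear form $\langle\cdot,\cdot\rangle$ on $\fa_\C^*$.

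We denote by $\Sigma_+$ the set of positive restricted roots, by $m_\alpha$ their multiplicities and by $\rho$ their half sum with multiplicities. Further, $\fa_+$ is the positive chamber, $W$ is the Weyl group, $M$ is the centralizer of $\fa$ in $K$, and $\bar{\mathfrak n}$ is the sum of the negative root spaces. We fix $\xi\in\fa_+$ with $\alpha(\xi)=1$ for every simple root $\alpha$, and put $a_t=\exp t\xi$.

With $|g|=|gK|$ we have $|k\exp(Y)k'|=\|Y\|$ and $\|H(g)\|\le|g|$. In polar coordinates the Haar measure has a density $J(Y)\le Ce^{2\rho(Y)}$ on $\fa_+$. Functions on $X$ are regarded as right $K$-invariant functions on $G$.

The Fourier transform is
\[
\widetilde f(\la,k)=\int_Gf(g)e^{(i\la-\rho)H(g^{-1}k)}\,dg,\qquad\la\in\fa^*,\ k\in K .\]
It is right $M$-invariant in $k$. It extends to an isometry of $L^2(X)$ into $L^2(\fa^*\times K,|W|^{-1}|\cc(\la)|^{-2}d\la\,dk)$. The Poisson transform of a function $T$ on $K/M$ is
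\[
P_\la T(g)=\int_KT(k)e^{-(i\la+\rho)H(g^{-1}k)}\,dk,
\]
and $\phi_\la=P_\la1$ is the elementary spherical function. For $K$-biinvariant $f$ we have $\widetilde f(\la,k)=\widehat f(\la)=\int f\phi_{-\la}$. Every $W$-invariant function in $L^2(|\cc|^{-2}d\la)$ is such a transform, and
\[
f=|W|^{-1}\int_{\fa^*}\widehat f(\la)\phi_\la|\cc(\la)|^{-2}d\la
\]
when the integral converges absolutely. We put $l_gf(x)=f(gx)$ and $\Sy f=\int_Kl_kf\,dk$. Then
\begin{equation}\label{translate}
\widetilde{l_gf}(\la,k)=e^{(i\la-\rho)H(gk)}\widetilde f(\la,\kappa(gk)),\qquad
\widehat{\Sy l_gf}(\la)=P_\la\big(\widetilde f(\la,\cdot)\big)(g).
\end{equation}

\begin{thm}[{\cite[Chapters 3 and 4]{GV}, \cite[Chapters II and III]{H1}, \cite[Chapters II and IV]{H2}}]\label{facts}
\ \begin{enumerate}
\item[1)] $\phi_\la$ is $W$-invariant in $\la$, $\int_K\phi_\la(gkh)dk=\phi_\la(g)\phi_\la(h)$, and
\[
\phi_{-\la}(h^{-1}g)=\int_Ke^{(i\la-\rho)H(g^{-1}k)}e^{-(i\la+\rho)H(h^{-1}k)}dk .
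\]
\item[2)] There is $n$, depending only on $X$, such that for $Y\in\overline{\fa_+}$ and $\la\in\fa^*$
\[
e^{-\rho(Y)}\le\phi_0(\exp Y)\le C(1+\|Y\|)^ne^{-\rho(Y)},
\]
\[
|\phi_\la|\le\phi_0,\qquad|\partial_\xi\phi_\la(\exp Y)|\le C(1+\|\la\|)\phi_0(\exp Y).
\]
\item[3)] Let $\Lambda$ be the set of nonnegative integer combinations of simple roots. For $Y\in\fa_+$ and regular $\la\in\fa^*$,
\[
\phi_\la(\exp Y)=e^{-\rho(Y)}\sum_{w\in W}\cc(w\la)e^{iw\la(Y)}\sum_{\mu\in\Lambda}\Gamma_\mu(w\la)e^{-\mu(Y)}.
\]
Here $\Gamma_0=1$, $\Gamma_\mu=0$ for $\mu\notin\Lambda$, and
\[
\langle\mu,\mu-2i\la\rangle\Gamma_\mu(\la)=2\sum_{\alpha\in\Sigma_+}m_\alpha\sum_{k\ge1}\langle\mu+\rho-2k\alpha-i\la,\alpha\rangle\Gamma_{\mu-2k\alpha}(\la).
\]
\item[4)] $|\cc(\la)|^2=\cc(\la)\cc(-\la)$ on $\fa^*$. For each tube $\|\Im\la\|<B$ there is a nonzero polynomial $p_0$ such that $p_0\cc$ and $p_0/\cc$ are holomorphic and of polynomial growth in the tube. (This follows from the formulas of Gindikin--Karpelevich and Stirling.)
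\item[5)] Let $T$ be continuous on $K/M$. Then $P_\la T$ is real analytic. If $\la\in\fa^*$ and $P_\la T=0$, then $T=0$. If $\Re(i\la)\in\fa_+^*$, then
\[
\lim_{t\to\infty}e^{(\rho-i\la)(t\xi)}P_\la T(a_t)=\cc(\la)T(e).
\]
\item[6)] Identify $\mathcal U(\fa)$ with the polynomials on $\fa_\C^*$. For each $W$-invariant polynomial $q$ there is $D_q\in\mathcal U(\g)^K$ such that $D_qP_\la T=q(i\la)P_\la T$ and
\[
D_q-q(\cdot+\rho)\in\bar{\mathfrak n}\,\mathcal U(\bar{\mathfrak n})\,\mathcal U(\fa)+\mathcal U(\g)\mathfrak k .
\]
\end{enumerate}
\end{thm}

From now on $n$ is the number in 2), and $\F$ also denotes the Euclidean Fourier transform on $\fa$.

\section{Spectral gaps on Riemannian symmetric spaces of noncompact type}

For a function $\sigma$ on $\fa^*$ we consider the kernel
\[
\mathcal K_\sigma(Y,Z)=\int_{\fa^*}\sigma(\la)\phi_\la(\exp Y)e^{-i\la(Z)}d\la,\qquad Y\in\overline{\fa_+},\ Z\in\fa .
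\]
For $\sigma=1$ it is spread over the convex hull of the orbit $WY$. A suitable $\sigma$ concentrates it near the orbit itself, at any prescribed exponential rate.

\begin{lem}\label{kernel}
Let $L>0$. There is a nonzero, even, $W$-invariant polynomial $p$ such that $\m(\la)=p(\la)e^{-\langle\la,\la\rangle}$ has the following properties. For every polynomial $q$, the function $q\m(1+|\cc|^2)$ is bounded on $\fa^*$. If $\sigma=q\m$ or $\sigma=\m|\cc|^{-2}$, then
\begin{equation}\label{kest}
|\mathcal K_\sigma(Y,Z)|\le C(1+\|Y\|)^ne^{-\rho(Y)}e^{-L\dist(Z,WY)} .
\end{equation}
\end{lem}

\begin{proof}
{\em Step $1$.} We estimate $\Gamma_\mu$ in the tube $\|\Im\la\|<B+1$, in the manner of Gangolli \cite{Ga}. The number $B$ is chosen in Step 3. Take $j_0$ such that $\|\mu\|\ge4(B+1)$ whenever $\mu\in\Lambda$ and $\mu(\xi)>j_0$. For these $\mu$,
\[
|\langle\mu,\mu-2i\la\rangle|\ge\|\mu\|^2/2\ge c\,\mu(\xi)^2 .
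\]
Let $p_1(\la)$ be the product of the factors $\langle\mu,\mu-2i\la\rangle$ over $0<\mu(\xi)\le j_0$. By the recursion, $p_1\Gamma_\mu$ is a polynomial if $\mu(\xi)\le j_0$, and it is holomorphic in the tube for every $\mu$. Put
\[
s_j(\la)=\sum_{i=0}^j\ \max_{\mu(\xi)=i}|p_1(\la)\Gamma_\mu(\la)|.
\]
For fixed $\alpha$, the numbers $(\mu-2k\alpha)(\xi)$ are distinct. So the recursion gives
\[
s_j\le\big(1+C_0(j+\|\la\|)j^{-2}\big)s_{j-1},\qquad j>j_0,
\]
where $C_0$ depends only on $X$. Hence $s_j\le C_B(1+j)^{C_0}e^{C\|\la\|}$. It follows that if $0<\delta\le1$ and $\alpha(Y)\ge\delta$ for all simple roots $\alpha$, then
\begin{equation}\label{series}
\sum_{\mu\in\Lambda}|p_1(\la)\Gamma_\mu(\la)|e^{-\mu(Y)}\le C_B\,\delta^{-N}e^{C\|\la\|},\qquad N=C_0+d.
\end{equation}
Note that $N$ does not depend on $B$.

\smallskip\noindent
{\em Step $2$.} Take $p_0$ from Theorem \ref{facts}, 4) for the same tube, and put
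\[
p(\la)=\prod_{w\in W}(p_0^2p_1)(w\la)\,(p_0^2p_1)(-w\la).
\]
The first assertion is now clear. Let $Y$ be as in \eqref{series}, and insert the series of Theorem \ref{facts}, 3) in $\mathcal K_\sigma$. For each $w$, the function
\[
\sigma(\la)\cc(w\la)\sum_\mu\Gamma_\mu(w\la)e^{-\mu(Y)}
\]
extends holomorphically to the tube and is bounded there by $C\delta^{-N}e^{-\|\Re\la\|^2/2}$. It is integrated against $e^{i\la(w^{-1}Y-Z)}$. We move the contour by $i\eta$, where $\|\eta\|=B$ and $\eta(w^{-1}Y-Z)=B\|w^{-1}Y-Z\|$. This gives
\begin{equation}\label{offwall}
|\mathcal K_\sigma(Y,Z)|\le C\delta^{-N}e^{-\rho(Y)}e^{-B\dist(Z,WY)}.
\end{equation}

\smallskip\noindent
{\em Step $3$.} Let $Y\in\overline{\fa_+}$ be arbitrary. Then \eqref{offwall} applies to $Y+\delta\xi$. By Theorem \ref{facts}, 2),
\[
|\mathcal K_\sigma(Y,Z)-\mathcal K_\sigma(Y+\delta\xi,Z)|\le C\delta(1+\|Y\|)^ne^{-\rho(Y)}.
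\]
Therefore
\[
|\mathcal K_\sigma(Y,Z)|\le C(1+\|Y\|)^ne^{-\rho(Y)}\big(\delta+\delta^{-N}e^{-B\dist(Z,WY)}\big).
\]
Choose $B=(N+1)L$ and $\delta=e^{-L\dist(Z,WY)}$.
\end{proof}

We can now prove the transference theorem. The weight in it need not be radial, monotone or convex, and its Lipschitz constant is arbitrary.

\begin{thm}\label{transfer}
Let $\Omega:\fa\to\R$ be $W$-invariant and Lipschitz, and take $\m$ from Lemma \ref{kernel} with $L=\operatorname{Lip}(\Omega)+1$.
\begin{enumerate}
\item[(a)] Let $g\in L^2(\fa)$ be $W$-invariant with $|g|\le e^{-\Omega}$. Then $\m\F g=\widehat f$ for a smooth $f\in L^2(K\backslash G/K)$ with
\[
|f(\exp Y)|\le C(1+\|Y\|)^ne^{-\rho(Y)-\Omega(Y)},\qquad Y\in\overline{\fa_+}.
\]
\item[(b)] Let $f\in L^2(K\backslash G/K)$ satisfy $|f(\exp Y)|\le e^{-\rho(Y)-\Omega(Y)}$ on $\fa_+$. Then $\m\widehat f=\F g$ for some $g\in L^2(\fa)$ with
\[
|g(Z)|\le C(1+\|Z\|)^ne^{-\Omega(Z)},\qquad Z\in\fa.
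\]
\end{enumerate}
\end{thm}

\begin{proof}
We have $|\Omega(Y)-\Omega(Z)|\le(L-1)\dist(Z,WY)$.

(a) Define $f$ by the inversion formula. It is smooth because $\m$ has Gaussian decay. By Parseval's formula,
\[
f(\exp Y)=|W|^{-1}\int_\fa g(Z)\mathcal K_{\m|\cc|^{-2}}(Y,Z)\,dZ,
\]
and \eqref{kest} gives the estimate.

(b) Let $h\in L^2(K\backslash G/K)$ have compact support, let $q$ be a polynomial and put $\sigma(\la)=q(-\la)\m(\la)$. Then
\begin{equation}\label{adjoint}
\F^{-1}(q\m\widehat h)(Z)=c\int_{\fa_+}h(\exp Y)\mathcal K_\sigma(Y,Z)J(Y)\,dY .
\end{equation}
Apply this and \eqref{kest}, with $q=1$, to the restrictions of $f$ to large balls. We obtain the required bound uniformly in the radius. Since $\m|\cc|$ is bounded, the left side converges in $L^2(\fa)$ to $\F^{-1}(\m\widehat f)$.
\end{proof}

We need a version of part (b) for a single point of the boundary $K/M$. For a Lipschitz function $\omega$ on $[0,\infty)$ and $\varphi\in C_c^\infty(G)$, put
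\[
\|f\|_\omega=\int_X|f(x)|\,\phi_0(x)(1+|x|)^ne^{\omega(|x|)}dx,\qquad f_\varphi=\int_G\varphi(g)\,l_gf\,dg .
\]
By \eqref{translate},
\begin{equation}\label{fphi}
\widetilde{f_\varphi}(\la,e)=\int_G\varphi(g)e^{(i\la-\rho)H(g)}\widetilde f(\la,\kappa(g))\,dg .
\end{equation}
Let $\epsilon=1/(4\|\xi\|)$ and
\[
\Pi(\la)=\prod_{w\ne1}i(\la-w\la)(\xi).
\]
The polynomial $\Pi$ is nonzero because $\xi$ is regular. The next proof uses Harish-Chandra's differential equation along a ray; compare \cite{BS1}.

\begin{prop}\label{local}
Take $\m$ from Lemma \ref{kernel} with $L=\epsilon$. Let $\operatorname{Lip}(\omega)\le\epsilon$, $\varphi\in C_c^\infty(G)$, and let $f\in L^2(X)$ satisfy $\|f\|_\omega<\infty$. Then $\m\,\Pi\,\cc\,\widetilde{f_\varphi}(\cdot,e)$ is the Fourier transform of a function $g\in L^2(\fa)$ with
\[
|g(Z)|\le C\|f\|_\omega\,e^{-\omega(\|Z\|)} .
\]
\end{prop}

\begin{proof}
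{\em Step $1$.} We express a boundary value through spherical transforms of translates. For $F\in C_c^\infty(X)$ put
\[
u_F(\la,t)=e^{\rho(t\xi)}\,\widehat{\Sy l_{a_t}F}(\la)=e^{\rho(t\xi)}P_\la\big(\widetilde F(\la,\cdot)\big)(a_t).
\]
Call $F'$ a \emph{derivative} of $F$ if it is obtained by applying a right invariant differential operator on $G$ to $F$. Since $l_{hg}F=l_gl_hF$, applying such an operator to the function $g\mapsto\widehat{\Sy l_gF}(\la)$ amounts to replacing $F$ by a derivative. In particular $\partial_tu_F=u_{F'}$ for a derivative $F'$.

Write
\[
Q(s,\mu)=\prod_{w\in W}(s-w\mu(\xi))=(s-\mu(\xi))Q_1(s,\mu)=\sum_js^jq_j(\mu).
\]
The polynomials $q_j$ are $W$-invariant, and $Q(\mu(\xi),\mu)=0$. By Theorem \ref{facts}, 6), the element $\sum_j(\xi+\rho(\xi))^jD_{q_j}$ therefore has no component in $\mathcal U(\fa)$. Modulo $\mathcal U(\g)\mathfrak k$ it is a finite sum of elements $E_l\in\bar{\mathfrak n}\,\mathcal U(\bar{\mathfrak n})\,\mathcal U(\fa)$ with
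\[
\operatorname{Ad}(a_t)E_l=e^{-\beta_lt}E_l,\qquad\beta_l\ge1.
\]
Apply this element to $P_\la(\widetilde F(\la,\cdot))$ at the point $a_t$. There the left invariant operator $E_l$ agrees with the right invariant operator given by $\operatorname{Ad}(a_t)E_l$. We obtain
\[
Q(\partial_t,i\la)u_F(\la,t)=\sum_le^{-\beta_lt}u_{F_l}(\la,t),
\]
where the $F_l$ are derivatives of $F$ by fixed operators. The left side, multiplied by $e^{-i\la(t\xi)}$, is the derivative of $e^{-i\la(t\xi)}Q_1(\partial_t,i\la)u_F$.

Suppose that $\Re(i\la)\in\fa_+^*$. By Theorem \ref{facts}, 5), each function $v_j(t)=e^{-i\la(t\xi)}\partial_t^ju_F$ has a limit as $t\to\infty$, and $v_0\to\cc(\la)\widetilde F(\la,e)$. Then $v_j'=v_{j+1}-i\la(\xi)v_j$ also has a limit, which must be zero. Hence $v_j\to(i\la(\xi))^j\cc(\la)\widetilde F(\la,e)$. Integrating from $0$ to $\infty$, we get
\begin{equation}\label{bv}
\Pi(\la)\cc(\la)\widetilde F(\la,e)=\sum_jr_j(\la)\widehat{\Sy F^{(j)}}(\la)+\sum_l\int_0^\infty e^{-\beta_lt-i\la(t\xi)}u_{F_l}(\la,t)\,dt,
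\end{equation}
with fixed polynomials $r_j$ and derivatives $F^{(j)}$. Since $\|H(a_{-t}k)\|\le t\|\xi\|$, we have
\[
|u_{F_l}(\la,t)|\le C(1+t)^ne^{t\|\xi\|\,\|\Im\la\|}
\]
locally uniformly in $\la$, and uniformly for $\la\in\fa^*$. So the right side of \eqref{bv} is holomorphic for $\|\Im\la\|<\epsilon$, and \eqref{bv} extends to real $\la$.

\smallskip\noindent
{\em Step $2$.} Assume that $f$ has compact support, and take $F=f_\varphi$. Each derivative of $F$ has the form $f_{\varphi'}$ with $\varphi'\in C_c^\infty(G)$. Majorize $|\varphi'|$ by a $K$-biinvariant $\chi\in C_c(G)$. By the product formula,
\[
\int_G\chi(g)\phi_0(a_{-t}g^{-1}y)\,dg=C\phi_0(a_{-t})\phi_0(y).
\]
Also $|a_{-t}g^{-1}y|$ differs from $|y|$ by at most $t\|\xi\|+C$ on the support of $\chi$. Hence
\begin{equation}\label{normt}
e^{\rho(t\xi)}\|\Sy l_{a_t}f_{\varphi'}\|_\omega\le C(1+t)^{2n}e^{t/4}\|f\|_\omega,\qquad t\ge0 .
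\end{equation}
On the other hand $\big|\|Z\|-\|Y\|\big|\le\dist(Z,WY)$ and $e^{-\rho(Y)}\le\phi_0(\exp Y)$. So \eqref{adjoint} and \eqref{kest} give
\begin{equation}\label{radest}
|\F^{-1}(q\m\widehat h)(Z)|\le C_q\|h\|_\omega\,e^{-\omega(\|Z\|)}
\end{equation}
for $K$-biinvariant $h\in C_c(X)$.

Multiply \eqref{bv} by $\m$ and take inverse Fourier transforms. The factor $e^{-i\la(t\xi)}$ becomes a translation by $t\xi$, which changes $e^{-\omega(\|Z\|)}$ by a factor of at most $e^{t/4}$. Now \eqref{normt} and \eqref{radest} yield
\[
|g(Z)|\le C\|f\|_\omega\,e^{-\omega(\|Z\|)}\Big(1+\int_0^\infty(1+t)^{2n}e^{-t/2}dt\Big).
\]

\smallskip\noindent
{\em Step $3$.} By \eqref{fphi}, $|\widetilde{f_\varphi}(\la,e)|\le C\|\widetilde f(\la,\cdot)\|_{L^2(K)}$. Since $\m\Pi|\cc|^2$ is bounded, the map $f\mapsto g$ is continuous from $L^2(X)$ to $L^2(\fa)$. The general case follows by restricting $f$ to large balls.
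\end{proof}

The next lemma needs no decay. It is a form of the local uniqueness theorem for boundary values of van den Ban and Schlichtkrull \cite{BS2}. We include a direct proof.

\begin{lem}\label{angle}
Let $f\in L^2(X)$ and let $V\subseteq K$ be nonempty and open. If $\widetilde f=0$ almost everywhere on $\fa^*\times V$, then $f=0$.
\end{lem}

\begin{proof}
Replace $f$ by $\int_K\chi(k)l_kf\,dk$, where $\chi$ runs through a smooth approximate identity on $K$, and shrink $V$. We may then assume that $\widetilde f(\la,\cdot)$ is continuous for almost every $\la$. Now let $V$ be the largest open set with the stated property. It is right $M$-invariant.

Fix a simple root $\alpha$, and let $H_\alpha\perp\ker\alpha$ satisfy $\alpha(H_\alpha)=1$. Let $G_\alpha$ be the rank one subgroup generated by the root spaces of $\pm\alpha$, with Iwasawa decomposition $K_\alpha\exp(\R H_\alpha)N_\alpha$. Its half sum of positive roots is the restriction of $\rho$. We claim that $VK_\alpha=V$.

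Fix $k\in V$ and consider the Poisson transform on $G_\alpha$,
\[
u_\la(h)=\int_{K_\alpha}\widetilde f(\la,kk')e^{-(i\la+\rho)H(h^{-1}k')}dk',\qquad h\in G_\alpha .
\]
We first show that $u_\la=u_{s_\alpha\la}$, where $s_\alpha$ is the reflection in $\alpha$. Any $g\in G$ can be written as $g^{-1}=k_1h_1\exp(Y)n_1$. Here $k_1\in K$, $h_1\in G_\alpha$, $Y\in\ker\alpha$, and $n_1$ lies in the unipotent radical of the parabolic subgroup attached to $\alpha$. Then $H(g^{-1}k')=H(h_1k')+Y$ for $k'\in K_\alpha$. By Theorem \ref{facts}, 1) for $G_\alpha$,
\[
\int_{K_\alpha}e^{(i\la-\rho)H(g^{-1}k')}e^{-(i\la+\rho)H(h^{-1}k')}dk'
\]
is $e^{(i\la-\rho)(Y)}$ times a spherical function of $G_\alpha$. So it is invariant under $s_\alpha$. This proves $u_\la=u_{s_\alpha\la}$ when $f$ has compact support. In general we truncate $f$ before smoothing. Along a subsequence the transforms converge uniformly on $K$ for almost every $\la$. Hence the identity holds for all $\la$ outside a null set which does not depend on $k$.

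Take such a $\la$ for which $\tau=\la(H_\alpha)\ne0$ and both $\widetilde f(\la,\cdot)$ and $\widetilde f(s_\alpha\la,\cdot)$ vanish on $V$. Put $h_t=\exp tH_\alpha$, and let $k_0\in K_\alpha$ be close to $e$. Then
\[
u_\la(k_0h_t)=\int_{K_\alpha}\widetilde f(\la,kk_0k')e^{-(i\la+\rho)H(h_{-t}k')}dk',
\]
and only a compact subset of $K_\alpha\setminus M$ contributes. On that set the Bruhat decomposition gives $k'=\exp(X_1+X_2)\,\dot w\,b$. Here $\dot w\in K_\alpha$ represents $s_\alpha$, while $X_j\in\g_{j\alpha}$ and $b\in MAN$ stay in compact sets. With $s=e^{-t}$ we have
\[
H(h_{-t}k')=tH_\alpha+H(b)+H\big(\exp(sX_1+s^2X_2)\dot w\big).
\]
The last term is analytic in $s$ near $0$, uniformly in $k'$. The same applies to $s_\alpha\la$, so
\[
s^{\rho(H_\alpha)+i\tau}F_+(s)=u_\la(k_0h_t)=s^{\rho(H_\alpha)-i\tau}F_-(s),
\]
with $F_\pm$ analytic near $0$. Since $s^{2i\tau}$ is not meromorphic at $0$, both $F_+$ and $F_-$ vanish. Thus $u_\la$ vanishes on an open subset of $G_\alpha/K_\alpha$. By Theorem \ref{facts}, 5), $u_\la=0$ and $\widetilde f(\la,kk')=0$ for all $k'\in K_\alpha$. This proves the claim.

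The group generated by $M$ and the $K_\alpha$ contains the normalizer of $\fa$ in $K$. Hence it contains the corresponding subgroups for all indivisible roots. Their Lie algebras, together with that of $M$, span $\mathfrak k$. As $K$ is connected, this group is $K$. So $V=K$ and $f=0$.
\end{proof}

The examples for Theorems \ref{gap} and \ref{meas} come from one construction. Let $\nu\in\fa_+$ be the unit vector with $\rho(\nu)=\|\rho\|$.

\begin{lem}\label{beam}
Let $\omega$ be Lipschitz on $[0,\infty)$, and let $b\in L^2(\R)$ satisfy $|b(t)|\le Ce^{-\omega(|t|)}$. For a suitable $\m$ from Lemma \ref{kernel} there is a smooth $f\in L^2(K\backslash G/K)$ with
\[
|f(x)|\le C(1+|x|)^ne^{-\|\rho\||x|-\omega(|x|)}
\]
and
\begin{equation}\label{beamft}
\widehat f(\la)=\m(\la)\sum_{w\in W}\F b(\la(w\nu))\,e^{-(\|\la\|^2-\la(w\nu)^2)/4}.
\end{equation}
\end{lem}

\begin{proof}
The function
\[
\Omega(Y)=\|\rho\|\,\|Y\|-\max_{w\in W}\rho(wY)+\omega(\|Y\|)
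\]
is $W$-invariant and Lipschitz. The longest element of $W$ maps $\nu$ to $-\nu$. Therefore $\Omega(t\nu)=\omega(|t|)$ for all real $t$, and $\Omega(t\nu+Y')\le\omega(|t|)+C\|Y'\|$ for $Y'\perp\nu$. So the function $g_0(t\nu+Y')=b(t)e^{-\|Y'\|^2}$ satisfies $|g_0|\le Ce^{-\Omega}$. Apply Theorem \ref{transfer}(a) to a multiple of $\sum_wg_0\circ w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
The function $\theta(r)=(\psi(r)-\|\rho\|r)_+$ is regular. We prove part (a) in two steps.

\smallskip\noindent
{\em Step $1$.} Take $\theta_1$ from Lemma \ref{lip}(a) and put
\[
\omega(r)=\eta\theta_1(r)-N\log(R+r),\qquad N=2n+d+1.
\]
Choose $\eta\in(0,1]$ small and $R\ge1$ large, so that $\operatorname{Lip}(\omega)\le\epsilon$. We check that $\|f\|_\omega<\infty$. Where $\theta_1(|x|)>0$, we have $|f(x)|\le Ce^{-\|\rho\||x|-\theta_1(|x|)}$. In polar coordinates the integrand is then at most $C(1+\|Y\|)^{2n-N}$. Where $\theta_1(|x|)=0$ we use the Cauchy--Schwarz inequality, because $f$ and $\phi_0(x)(1+|x|)^{n-N}$ lie in $L^2(X)$.

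\smallskip\noindent
{\em Step $2$.} Suppose that $\widetilde f=0$ on $U\times V$, with $U$ and $V$ nonempty and open. Let $\varphi(kan)=\varphi_1(k)\varphi_2(an)$, where $\varphi_1\in C_c^\infty(V)$ and $\varphi_2\in C_c^\infty(AN)$ is nonnegative and nonzero. By \eqref{fphi},
\[
\widetilde{f_\varphi}(\la,e)=E(\la)\int_K\varphi_1(k)\widetilde f(\la,k)\,dk,
\]
where $E$ is entire and $E(0)>0$. So the function $g$ of Proposition \ref{local} satisfies
\[
|g(Z)|\le C(1+\|Z\|)^Ne^{-\eta\theta_1(\|Z\|)},\qquad\F g=0\ \text{ on }U.
\]
By Lemma \ref{eucl}(a), $g=0$. Since $\m\Pi\cc E$ is nonzero almost everywhere, $\int_K\varphi_1(k)\widetilde f(\la,k)dk=0$ for almost every $\la\in\fa^*$. As $\varphi_1$ is arbitrary, $\widetilde f=0$ almost everywhere on $\fa^*\times V$. Lemma \ref{angle} gives $f=0$.

\smallskip
For part (b), take $\theta_2$ from Lemma \ref{lip}(b) and put $\omega(r)=\theta_2(r)+(n+2)\log(1+r)$. Since $\nu$ is regular, $\langle w\nu,\nu\rangle<1$ for $w\ne1$. Choose $R'>R$ such that $R'\langle w\nu,\nu\rangle<R$ for all $w\neq1$. Theorem \ref{line}(b) gives a nonzero $b$ with $|b(t)|\le e^{-\omega(|t|)}$ and with $\F b$ continuous and supported in $[R,R']$.

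The function $f$ of Lemma \ref{beam} satisfies \eqref{decay}, because $\psi(r)\le\|\rho\|r+\theta_2(r)$. By \eqref{beamft}, $\widehat f(\la)=0$ for $\|\la\|<R$. At $\la=s\rho/\|\rho\|$ with $s\in[R,R']$, the sum in \eqref{beamft} reduces to $\F b(s)$. This sum is therefore a nonzero continuous function, and $f\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{band}]
Let $\theta(r)=(\psi(r)-\rho_0r)_+$.

(a) The function $f$ is continuous, by the inversion formula. Fix $g_0\in G$ and put $F=\Sy l_{g_0}f$. By \eqref{translate}, $\widehat F$ has compact support, so $|F|\le C\phi_0$. Take $\theta_1$ from Lemma \ref{lip}(a). If $\theta_1(|x|)>|g_0|\operatorname{Lip}(\theta_1)$, then $\theta_1(|g_0kx|)>0$ for all $k\in K$, and hence
\[
|F(x)|\le Ce^{-\rho_0|x|-\theta_1(|x|)}.
\]
Put
\[
\Omega(Y)=\Big(\rho_0\|Y\|+\theta_1(\|Y\|)-\max_{w\in W}\rho(wY)\Big)_+,
\]
so that $\Omega(Y)\le\theta_1(\|Y\|)$. The two bounds for $F$ give
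\[
|F(\exp Y)|\le C(1+\|Y\|)^ne^{-\rho(Y)-\Omega(Y)},\qquad Y\in\fa_+.
\]
Apply Theorem \ref{transfer}(b) with the weight $\Omega-n\log(1+\|Y\|)$. We find that $g=\F^{-1}(\m\widehat F)$ satisfies $|g(Z)|\le C(1+\|Z\|)^{2n}e^{-\Omega(Z)}$.

Let $\nu_0\in\overline{\fa_+}$ be a unit vector with $\rho(\nu_0)=\rho_0$. Then $\Omega(Z+t\nu_0)\ge\theta_1(t)-C\|Z\|$ for $t>0$. The function $t\mapsto g(Z+t\nu_0)$ is entire of exponential type and bounded on $\R$, and its logarithmic integral is $-\infty$. So it vanishes identically \cite[Chapter III]{Koo}. Thus $g=0$ and $F=0$. In particular $f(g_0K)=F(eK)=0$.

(b) Choose a ball $\{\|\la-\la_0\|\le2a\}\subseteq U$. Take $\theta_2$ from Lemma \ref{lip}(b) and put $\omega(r)=\theta_2(r)+(n+d)\log(1+r)$. Theorem \ref{line}(b) gives a nonzero $b$ with $|b(t)|\le e^{-\omega(|t|)}$ and with $\F b$ supported in $[-a,a]$. The function
\[
g(Y)=b(\|Y\|)\,b(-\|Y\|)\sum_{w\in W}e^{iw\la_0(Y)}
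\]
is nonzero and $W$-invariant. By Remark \ref{radial}, $\F g$ has compact support in $U$. Apply Theorem \ref{transfer}(a) with $\Omega(Y)=\omega(\|Y\|)$. The resulting $f$ satisfies \eqref{decay}, since $\rho(Y)\ge\rho_0\|Y\|$ on $\overline{\fa_+}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{meas}]
(a) Let $\mu_k$ be the image of the measure $f(g)e^{-\rho(H(g^{-1}k))}dg$ under $g\mapsto-H(g^{-1}k)$. Since $\theta$ is increasing and $\|H(g^{-1}k)\|\le|g|$,
\[
\int_K\int_\fa e^{\theta(\|Z\|)/2}\,d|\mu_k|(Z)\,dk\le\int_X|f(x)|\phi_0(x)e^{\theta(|x|)/2}dx .
\]
The right side is finite because $\theta(r)/\log r\to\infty$. For almost every $k$ we have $\widetilde f(\cdot,k)=\F\mu_k$. By Lemma \ref{eucl}(b), $\widetilde f(\cdot,k)=0$ for almost every $k$ in the given open set. Lemma \ref{angle} gives $f=0$.

(b) Take $b$ and $l_j$ from Lemma \ref{karg}, with $\eta$ small. Let $\delta(r)$ be the distance from $r$ to the complement of $\bigcup_j(l_j,2l_j)$. Put
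\[
\omega(r)=(1+r)^{1/3}+\tfrac12\|\rho\|\delta(r),\qquad\psi(r)=\|\rho\|r+r^{1/4}+\tfrac12\|\rho\|\delta(r).
\]
Then $\psi$ is increasing. Each interval $(l_j,2l_j)$ contributes at least a fixed amount to $I$, so $I=\infty$. Since $|b(t)|\le Ce^{-\omega(|t|)}$, the function $f$ of Lemma \ref{beam} satisfies \eqref{decay}.

By Lemma \ref{karg}, ii), the sum in \eqref{beamft} vanishes on the unit ball of $\fa^*$ outside a set of measure $C|W|\eta$. Now choose $s$ with $h(s)=1$, where $h$ is as in iii). At $\la=s\rho/\|\rho\|$ the real part of the sum is at least $1-|W|\eta$. So for small $\eta$ the function $f$ is nonzero, and $\widehat f$ vanishes on a set of positive measure.
\end{proof}

\begin{rem}
\begin{enumerate}
\item For $\psi(r)=\|\rho\|r+r(\log(e+r))^{-\beta}$, a nonzero function with a spectral gap and the bound \eqref{decay} exists if and only if $\beta>1$. For $\psi(r)=\tau r$, a gap is possible exactly when $\tau\le\|\rho\|$, and a compact spectrum exactly when $\tau\le\rho_0$. On $SL(3,\R)/SO(3)$ we have $\rho_0=\frac{\sqrt3}2\|\rho\|$.
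\item Since $\m$ is nonzero almost everywhere, Theorem \ref{transfer} preserves zero sets up to null sets. So for every $W$-invariant Lipschitz $\Omega$, and up to polynomial factors, the possible zero sets of $\widehat f$ under the majorant $e^{-\rho-\Omega}$ are those of $\F g$ for $W$-invariant $g$ under the majorant $e^{-\Omega}$.
\item We have not treated functions $\psi$ with no regularity at all. On the line that problem already contains the gap problem for arbitrary supports. We also do not know the exact condition on an increasing $\psi$ under which $\widetilde f$ cannot vanish on a subset of $\fa^*\times K$ of positive measure. Theorem \ref{meas}(b) shows that it is not $I=\infty$.
\end{enumerate}
\end{rem}

\end{document}
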